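\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kdoap}{\mbox{$k$-\textsc{Doap}}}
\newcommand{\adc}{\mbox{\textsc{Adc}}}
\newcommand{\opt}{\mathrm{OPT}}

\title{The complexity of diameter-optimally augmenting trees\\ with many shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to add shortcuts to an unweighted $n$-vertex tree so that its diameter becomes at most $D$. The best single shortcut can be found in $O(n\log n)$ time, even for metric weights [Bil\`o, ISAAC 2018]. The complexity of the problem with many shortcuts was open. The minimum number $\opt$ of shortcuts could be approximated within a factor of $2$ for even $D$ [Chepoi and Vax\`es, Algorithmica 2002] and of $2+\varepsilon$ for odd $D$ [Chepoi et al., Algorithmica 2006].

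We determine both the complexity and the approximability of the problem. Deciding whether $k$ shortcuts suffice is NP-complete and W[1]-hard with parameter $k$. It cannot be done in $f(k)\,n^{o(k)}$ time under the Exponential Time Hypothesis. On the other hand, a linear time algorithm uses at most $\opt+5$ shortcuts for even $D$, and $\opt+O(\opt^{2/3})$ shortcuts for odd $D$. This gives a polynomial time approximation scheme. For even $D$ the scheme runs in $n^{O(1/\varepsilon)}$ time, which is optimal under the same hypothesis up to the constant in the exponent.
\end{abstract}

\section{Introduction}

Let $T$ be a tree with $n$ vertices. A \emph{shortcut} is a new edge between two vertices of $T$, and $T+F$ is the graph obtained by adding a set $F$ of shortcuts. All edges and shortcuts have length $1$. We write $d_G(u,v)$ for the distance between $u$ and $v$ in a graph $G$. The largest such distance is the \emph{diameter} of $G$.

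Two problems describe the trade-off between the size of $F$ and the diameter of $T+F$. In the \emph{Diameter-Optimal Augmentation Problem with $k$ shortcuts} (\kdoap), we may add $k$ shortcuts and must minimize the diameter. We denote the optimum by $D^*$. In \emph{Augmentation under Diameter Constraints} (\adc), we must reach diameter at most $D\ge2$ with as few shortcuts as possible. We denote this optimum by $\opt$. The two problems have the same \emph{decision version}: given $\langle T,D,k\rangle$, can at most $k$ shortcuts give diameter at most $D$?

For trees, the state of the art is as follows:
\begin{itemize}
\item Bil\`o~\cite{Bilo} solves the case $k=1$ in $O(n\log n)$ time, even when the lengths come from an arbitrary metric;
\item Bil\`o, Gual\`a, Leucci, and Pep\`e Sciarria~\cite{BGLP} solve \kdoap{} in $O(n^{2k+1}k\log n)$ time by evaluating all sets of $k$ shortcuts;
\item Chepoi and Vax\`es~\cite{CV} give a $2$-approximation algorithm for \adc{} with even $D$;
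\item Chepoi, Estellon, Nouioua, and Vax\`es~\cite{CENV} give a $(2+\varepsilon)$-approximation algorithm for \adc{} with odd $D$, improving the factor $8$ of Ishii, Yamamoto, and Nagamochi~\cite{IYN}.
\end{itemize}
To our knowledge, whether the decision version is polynomial on trees has been open at least since~\cite{CV}. The hardness result for trees in that paper concerns the variant in which $T+F$ must also be biconnected. We prove the following results:
\begin{itemize}
\item the decision version is NP-complete and W[1]-hard with parameter $k$, and it has no $f(k)\,n^{o(k)}$ time algorithm under the Exponential Time Hypothesis, ETH for short (Theorem~\ref{thm:hard});
\item an $O(n)$ time algorithm for \adc{} uses at most $\opt+5$ shortcuts if $D$ is even (Theorem~\ref{thm:even}), and $\opt+O(\opt^{2/3})$ shortcuts if $D$ is odd (Theorem~\ref{thm:odd});
\item \adc{} has a polynomial time approximation scheme, but none that runs in $f(\varepsilon)\,n^{o(1/\varepsilon)}$ time under ETH (Theorem~\ref{thm:ptas});
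\item an $O(n^2\log n)$ time algorithm for \kdoap{} achieves diameter at most $D^*+2$, and at most $D^*+1$ if $D^*$ is odd (Theorem~\ref{thm:diam}).
\end{itemize}
Unit lengths form a metric, so the lower bounds also hold in the model of~\cite{Bilo,BGLP}. In particular, under ETH, exhaustive search is optimal up to a constant factor in the exponent. Our algorithms need unit lengths, and those for \adc{} work on all forests. In our hard instances $D$ grows with $n$. The complexity for fixed $D$ remains open, as does the smallest additive error achievable in polynomial time.

\paragraph{Other related work.}
Fast algorithms for one metric shortcut were first designed by Gro{\ss}e et al.~\cite{GGKSS} and then improved for paths by Wang~\cite{Wang}. On general graphs the decision version is NP-complete~\cite{SBL,LMS} and W[2]-hard~\cite{GHN,FGGM}, and the best possible ratio for \adc{} is $\Theta(\log n)$ unless P${}={}$NP~\cite{BGP}. Ishii~\cite{Ishii} obtained a constant ratio for outerplanar graphs. Bounds that are tight up to an additive constant were known for particular graphs: see Chung and Garey~\cite{CG} for $D^*$ on paths, and Alon, Gy\'arf\'as, and Ruszink\'o~\cite{AGR} for $\opt$ on cycles.

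\paragraph{Our approaches.}
The natural solution covers the tree with balls and joins their centers to one hub. A hardness proof has to exclude such solutions, because they are easy to optimize. We use a path with $3D$ vertices. Schoone, Bodlaender, and van Leeuwen~\cite{SBL} showed that this is the longest path that two shortcuts can bring to diameter $D$. We prove that the resulting graph is unique and that \emph{all} its vertices have eccentricity $D$. This forces each remaining shortcut of our instance to join a prescribed vertex to a freely chosen vertex of the path. The diameter constraint then requires certain families of balls to cover the graph, and we encode \textsc{Clique} in these covers. As in~\cite{Bilo}, it is convenient to represent pendant subtrees by vertex weights.

Our algorithms return solutions of the kind used in~\cite{CV,CENV}, with one hub or a clique of hubs. The new ingredient is the lower bound. Given disjoint balls, the factor $2$ arises because one shortcut can touch two of them. We contract the balls and consider the tree components of the graph formed by the shortcuts. Counting tree components of the added edges is an idea from~\cite{AGR}, and a related packing bound appears in~\cite{BGP,FGGM}. A potential function finds, in each tree component, a vertex that gains nothing from the shortcuts when it leaves the component. We show that almost all these vertices lie near a few hubs. For odd $D$, we also show that every solution must join almost all pairs of these hubs.

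\paragraph{Paper organization.}
Section~\ref{sec:prelim} introduces a vertex-weighted version of the problem. Section~\ref{sec:path} studies the extremal path, and Section~\ref{sec:clique} proves hardness. Section~\ref{sec:pack} develops the lower bound behind the algorithms, and does not depend on the hardness proof. Section~\ref{sec:linear} gives the linear time algorithm, Section~\ref{sec:ptas} the approximation scheme, and Section~\ref{sec:kdoap} the algorithm for \kdoap.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$. The \emph{ball} $B(v,r)$ is the set of vertices at distance at most $r$ from $v$, in a graph that will be specified. In lower bounds, $f$ denotes an arbitrary computable function. \textsc{Clique} asks whether an $N$-vertex graph has $\kappa$ pairwise adjacent vertices. It is NP-complete, it is W[1]-hard with parameter $\kappa$~\cite{DF}, and it has no $f(\kappa)N^{o(\kappa)}$ time algorithm under ETH~\cite{CHKX}.

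An \emph{instance with slacks} $\langle W,s,D,k\rangle$ consists of integers $D$ and $k$ and a tree $W$. Some vertices of $W$ are \emph{terminals}, and each terminal $v$ has an integer \emph{slack} $s(v)\ge0$. A set $F$ of at most $k$ shortcuts is \emph{feasible} if
\[
d_{W+F}(u,v)\le D+s(u)+s(v)\qquad\text{for all terminals }u,v.
\]

\begin{lemma}\label{lem:slack}
Let $h=|V(W)|+\max_v s(v)$. In time polynomial in $h$ and $k$ we can build a tree $T$ such that $\langle T,D+2h,k\rangle$ is a yes-instance iff $\langle W,s,D,k\rangle$ has a feasible set.
\end{lemma}
\begin{proof}
Attach to each terminal $v$ exactly $2k+1$ new paths of length $h-s(v)$. Suppose that $F$ is feasible. Two vertices on paths attached to different terminals are within distance $D+2h$ in $T+F$. All other pairs are within distance $2h$ already in $T$.

Conversely, suppose that $|F|\le k$ and that $T+F$ has diameter at most $D+2h$. Each terminal has an attached path whose new vertices are incident with no shortcut. The far ends of these paths show that $d_{T+F}(u,v)\le D+s(u)+s(v)$ for all terminals $u,v$. Contract every attached path into its terminal, and discard loops and parallel edges. No distance increases, so we obtain a feasible set.
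\end{proof}

\section{Paths augmented with two shortcuts}\label{sec:path}

Let $D\ge6$, and let $Q$ be the path $(0,1,\dots,3D-1)$. Let $\Theta$ be the graph formed by three internally disjoint paths of lengths $D$, $D$, and $D+1$ between two vertices $a$ and $a'$, called the \emph{poles}. Adding $(0,2D)$ and $(D-1,3D-1)$ to $Q$ gives a copy of $\Theta$. We denote by $\Gamma$ the cycle of length $2D$ in $\Theta$, and by $(a=m_0,m_1,\dots,m_{D+1}=a')$ the \emph{long path}.

Each of the three cycles of $\Theta$ is isometric, and any two vertices lie on a common cycle. Hence every vertex $w$ has eccentricity exactly $D$. Moreover, two balls of radius $1$ suffice to cover the vertices at distance $D$ from $w$. In this section and the next, all balls are taken in $\Theta$.

\begin{lemma}\label{lem:core}
Suppose that adding at most two edges to $Q$ gives diameter at most $D$. Then there are exactly two added edges, they have four distinct ends, and the resulting graph is isomorphic to $\Theta$. If at least one added edge is then subdivided, some two vertices of $Q$ are at distance greater than $D$.
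\end{lemma}
\begin{proof}
By adding parallel copies of $(0,1)$, we may assume that there are two added edges $(i,j)$ and $(i',j')$, with $i<j$ and $i'<j'$. Let $d$ be the distance in the resulting multigraph. Up to renaming, there are three cases.

\emph{Case 1: $j\le i'$.} Let $e$ be the largest distance from $j$ to a vertex of $\{0,\dots,j\}$. Then $e\ge i+1$ and $e\ge(j-i)/2$, so $j\le3e-1$. Symmetrically $3D-1-i'\le3e'-1$, where $e'$ is the largest distance from $i'$ to a vertex of $\{i',\dots,3D-1\}$. Since $e+(i'-j)+e'\le D$, we get $3D-1\le3D-2$, a contradiction.

In the other two cases the graph is a \emph{body}, made of three internally disjoint paths with common ends, with two possibly empty tails. Let $S$ be a path of length $s$ from $u$ to $v$ in the body whose inner vertices have degree $2$ in the body. Let $x$ be a vertex whose nearest body vertex is not an inner vertex of $S$. The vertex of $S$ farthest from $x$ is at distance $\lfloor(d(x,u)+d(x,v)+s)/2\rfloor$ from $x$. Thus
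\begin{equation}\label{eq:far}
d(x,u)+d(x,v)+s\le2D+1.
\end{equation}
If $x$ is a middle vertex of one of the three paths, its distances to the two common ends add up to the length of that path. So \eqref{eq:far} also shows that
\begin{equation}\label{eq:two}
\text{any two of the three paths have total length at most }2D+1.
\end{equation}
The four ends of the added edges cut $Q$ into five segments, whose lengths we call $p,A,B,C,q$ in order. We have $2(p+A+B+C+q)=6D-2$. By reversing $Q$ we may assume that $A\le C$.

\emph{Case 2: $i\le i'<j'\le j$.} By \eqref{eq:two}, $A+B+C\le2D$. Apply \eqref{eq:far} to the vertex $3D-1$ and the segment from $i'$ to $j'$, and then to the vertex $0$ and the segment from $j'$ to $j$:
\[
2q+A+1+\min\{C,A+2\}+B\le2D+1,\qquad 2p+A+2+C\le2D+1.
\]
The sum of the three inequalities gives $A+\min\{C,A+2\}\le1$. Hence $A=0$, $C\le1$, and $2q+B\le2D$. Applying \eqref{eq:far} to $0$ and the segment from $i'$ to $j'$ gives $2p+B\le2D$. Therefore $3D-1=p+q+B+C\le2D+1$, a contradiction.

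\emph{Case 3: $i<i'<j<j'$.} The three paths join $i'$ to $j$ and have lengths $A+1$, $B$, and $C+1$. Put $\mu=d(i,i')=\min\{A,B+1\}$ and $\nu=d(j',j)=\min\{C,B+1,A+2\}$. Inequality \eqref{eq:far} with $x=0$ and with $x=3D-1$, together with \eqref{eq:two}, gives
\begin{align*}
&\text{(a) } 2p+\mu+B\le2D, &&\text{(b) } 2p+\mu+C\le2D-1,\\
&\text{(c) } 2q+\nu+B\le2D, &&\text{(d) } 2q+\nu+A\le2D-1,\\
&\text{(e) } B+C\le2D, &&\text{(f) } A+C\le2D-1.
\end{align*}
Suppose that $\nu=B+1$. If $\mu=A$, then (b)+(d)+(e) reads $6D-1\le6D-2$. If $\mu=B+1$, then (b)+(d)+(f) reads $6D\le6D-3$. Both are false, so $A\le\nu\le B$ and $\mu=A$. If $\nu=A+2$, then (b)+(c)+(e) reads $6D\le6D-1$. Hence $\nu=C$. Now (a)+(b)+(c) gives $p=0$, and (a)+(c)+(d) gives $q=0$. The three paths therefore have total length $3D+1$. By \eqref{eq:two} each has length at least $D$, so the graph is $\Theta$.

For the last claim it suffices to subdivide one added edge once. The new vertex is adjacent to a pole, and two of the paths now have lengths $s,s'\ge D$ with $s+s'=2D+2$. Take the vertex $\lfloor s/2\rfloor$ steps from $a$ on the first path, and the vertex $\lceil s'/2\rceil$ steps from $a$ on the second. Both belong to $Q$, and their distance is $D+1$.
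\end{proof}

The next lemma uses this rigidity to prescribe one end of every other shortcut.

\begin{lemma}\label{lem:rigid}
Let $\langle W,s,D,k\rangle$ be an instance with slacks in which $W$ contains $Q$, and all vertices of $Q$ are terminals of slack $0$. Let $Z$ be a set of $k-2$ terminals of slack $1$, called \emph{tips}. Suppose that in $W$ the tips are at distance at least $10kD$ from each other and from $Q$. Then every feasible set consists of two shortcuts that turn $Q$ into $\Theta$ and, for each tip $z$, one shortcut $(z,w(z))$ with $w(z)\in V(Q)$.
\end{lemma}
\begin{proof}
Let $F$ be feasible. Let $W^-$ be the subforest of $W$ induced by $Q$ and by all vertices within $W$-distance $D+1$ of an end of a shortcut. Consider a path of $W+F$ of length at most $D+1$ from $V(Q)\cup Z$ to $Q$. It either uses a shortcut or lies in $Q$, so it is a path of $W^-+F$. Thus one component $G$ of $W^-+F$ contains $Q$ and all the tips. In $G$, each vertex of $Q$ is within distance $D$ of every vertex of $Q$, and within distance $D+1$ of every tip.

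A path of $W^-$ has at most $2k(2D+3)<10kD$ vertices outside $Q$. Hence $Q$ and the tips lie in $k-1$ different components of $W^-$. Choose a spanning tree $Y$ of $G$ that contains all the edges of $W^-$ in $G$. It uses at least $k-2$ shortcuts, so $G$ has at most two edges outside $Y$.

Contract each vertex of $Y$ into its nearest vertex of $Q$ along $Y$. After deleting loops, we get $Q$ with at most two added edges and with diameter at most $D$. By Lemma~\ref{lem:core}, this graph is $\Theta$ and the added edges have four distinct ends. So $G$ is obtained from $\Theta$ by possibly subdividing the two added edges and then attaching pendant trees. The last claim of Lemma~\ref{lem:core} rules out subdivision.

Each tip $z$ therefore lies in a tree hanging from a vertex $w(z)$ of $\Theta$. Since $w(z)$ has eccentricity $D$ in $\Theta$, the tip must be adjacent to $w(z)$. This edge is a shortcut, and we have now accounted for all $k$ shortcuts.
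\end{proof}

We call a set of shortcuts of this form \emph{standard}. We also need to understand one kind of tight cover of $\Theta$.

\begin{lemma}\label{lem:cover}
Let $\rho\ge1$ and $r,r'\ge10\rho$ be integers with $r+r'=D-1$. Suppose that $B(w,r)$, $B(w',r')$, and $B(w'',\rho)$ cover $\Theta$. Then $w$ and $w'$ are antipodal vertices of $\Gamma$, and $w$ is within distance $\rho$ of a pole. If we name this pole $a$, then $w''$ is within distance $\rho$ of $m_{r+1}$.
\end{lemma}
\begin{proof}
Fix a cycle of $\Theta$, and let $s$ be the distance from $w$ to it. We claim that $B(w,r)$ contains at most $2r+1-2\min\{s,10\rho\}$ vertices of the cycle. This is clear for $s=0$. Otherwise the ball meets the cycle in two arcs centered at the poles, of radii $r-s$ and $r-s'$, where $s\le s'$ and $s+s'\ge D$. An arc of negative radius is empty. If both arcs are nonempty, they have at most $4r+2-2D=2r-2r'$ vertices. If only one is nonempty, it has $2(r-s)+1$ vertices. If both are empty, we use $r\ge10\rho$. This proves the claim, and the analogous bound holds for $B(w',r')$.

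The third ball contains at most $2\rho+1$ vertices of any cycle, and $(2r+1)+(2r'+1)=2D$. By the claim, $w$ and $w'$ are within distance $\rho$ of all three cycles. Hence each is within distance $\rho$ of a pole. These poles differ, since otherwise the third ball would have to contain the $18\rho+1$ vertices of $\Gamma$ within distance $9\rho$ of the other pole.

So the first two balls cover all vertices within distance $9\rho$ of a pole. They cannot cover a cycle of length $2D+1$. The third ball thus contains a vertex at distance more than $9\rho$ from both poles, and lies in the interior of one of the three paths. The other two paths form a cycle that is covered by the first two balls. By the claim, this cycle is $\Gamma$, it contains $w$ and $w'$, and the two balls partition it. Hence $w$ and $w'$ are antipodal. Finally, $m_{r+1}$ is at distance more than $r$ from $w$ and more than $r'$ from $w'$, so it lies in the third ball.
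\end{proof}

\section{Reduction from \textsc{Clique} to trees}\label{sec:clique}

Let $G_0$ be a graph with vertex set $[N]$, in which we look for a clique of size $\kappa\le N$. We use $\kappa+1$ families of covers like the one in Lemma~\ref{lem:cover}. The first two balls of each family can rotate slightly around $\Gamma$. The rotation of family $i$ relative to family $0$ encodes the $i$-th vertex of the clique. Other shortcuts place \emph{probes} densely on $\Theta$. The probes must avoid the boundaries of the rotating balls, and this tests adjacency.

\subsection{The construction}

Let
\[
\rho=3N+2,\qquad L=30\rho N,\qquad M=\kappa+4,\qquad r^-=(M+1)L,\qquad r^+=(2M-1)L,
\]
and let $D$ be either $2ML$ or $2ML+1$. A \emph{slot} is an integer $t\in\{0,\dots,2M-1\}$. For $j\in[\kappa]$ we single out the slot $t_j=M+1+j$. For a slot $t$ and $v\in[N]$, put
\[
\beta(t,v)=\big(t+\tfrac12\big)L+3\rho v.
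\]
Let $i\in[\kappa]$. A pair $(u,v)\in[N]^2$ is \emph{allowed} for $(i,t_i)$ if $u=v$. For $j\ne i$, it is allowed for $(i,t_j)$ if $u$ and $v$ are adjacent in $G_0$. For all other slots every pair is allowed. Let $S_0$ be the set of all the numbers $\beta(t,v)$, and for $i\in[\kappa]$ let
\[
S_i=\{\beta(t,v)\pm3u \mid t\text{ is a slot and }(u,v)\text{ is allowed for }(i,t)\}.
\]
All these numbers are multiples of $3$. Those that come from slot $t$ lie in $[(t+0.5)L,(t+0.7)L]$. For $0\le i\le\kappa$, let $I_i$ be the set of integers $r\in[r^-,r^+]$ such that neither $r$ nor $r+1$ is in $S_i$. Note that $r^-\in I_i$.

The tips are $x_i,x_i'$ for $0\le i\le\kappa$, a vertex $z$, and $y_\ell,y_\ell',y_\ell''$ for $\ell\in[6M]$. There are $20\kappa+75$ of them. Set $k=20\kappa+77$ and $\sigma=10kD$. The tree $W$ consists of $Q$, the tips, vertices $o$, $q^*$, and $p_\ell$ for $\ell\in[6M]$, and the following new paths.
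\begin{itemize}
\item For each $i$, a path of length $2\sigma+D-1$ joins $x_i$ to $x_i'$. For $r^-\le r\le r^+$, let $q_{i,r}$ be its vertex at distance $\sigma+r$ from $x_i'$. A path of length $\sigma/2$ joins $q_{i,r^+}$ to $o$.
\item The vertex $o$ is joined to $z$ by a path of length $\sigma/2+D-1-\rho-(r^+-r^-)$. It is joined to $q^*$ by a path of length $\sigma$, and to vertex $0$ of $Q$ by a path of length $2\sigma$.
\item For each $\ell$, the tip $y_\ell$ is joined to $q^*$ by a path of length $\sigma+D-1-2L/3$, and to $p_\ell$ by a path of length $\sigma$. The vertex $p_\ell$ is joined to each of $y_\ell'$ and $y_\ell''$ by a path of length $\sigma+D-2$.
\end{itemize}
The \emph{agents} are $q^*$, all $p_\ell$, and all $q_{i,r}$ with $r\in I_i$. The terminals are the vertices of $Q$ with slack $0$, the tips with slack $1$, and the agents with slack $\sigma$. By Lemma~\ref{lem:rigid}, every feasible set is standard.

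An agent \emph{owns} a tip \emph{with radius} $r\ge0$ if their distance in $W$ is $\sigma+D-1-r$. The owned tips are the following.
\begin{center}
\begin{tabular}{l|l|l}
agent & tips & radii\\\hline
$q_{i,r}$ & $x_i,\ x_i',\ z$ & $r,\ \ D-1-r,\ \ \rho+r-r^-$\\
$q^*$ & all $y_\ell$ & $2L/3$ each\\
$p_\ell$ & $y_\ell,\ y_\ell',\ y_\ell''$ & $D-1,\ \ 1,\ \ 1$
\end{tabular}
\end{center}
In $W$, an agent is at distance at least $3\sigma/2$ from $Q$ and from every tip it does not own. Given a standard set, an agent that owns a tip $x$ with radius $r$ has $B(w(x),r)$ as one of \emph{its balls}. The vertices $w(y_\ell)$ are the \emph{probes}. To \emph{shrink} a ball is to decrease its radius by $1$.

\begin{lemma}\label{lem:translate}
Let $F$ be standard. The following hold in $W+F$.
\begin{enumerate}
\item[(a)] An agent is within distance $D+\sigma$ of every vertex of $Q$ iff its balls cover $\Theta$.
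\item[(b)] Agents $q_{i,r}$ and $p_\ell$ are within distance $D+2\sigma$ iff the probe $w(y_\ell)$ lies in one of the shrunk balls of $q_{i,r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow a path from an agent until it first meets $Q$. If it arrives by the shortcut of a tip owned with radius $r_1$, this part has length $\sigma+D-r_1>\sigma$. Otherwise it has length at least $3\sigma/2>\sigma+D$. A path of length at most $D$ between vertices of $Q$ stays in $\Theta$, since leaving $\Theta$ and returning takes at least $\sigma$ steps. This proves (a).

For (b), the two agents are at distance more than $3\sigma$ in $W$, so a path of length at most $D+2\sigma$ between them meets $Q$. By the previous paragraph, such a path exists iff the agents have balls $B(w_1,r_1)$ and $B(w_2,r_2)$, respectively, with $d_\Theta(w_1,w_2)\le r_1+r_2-D$. All radii of $q_{i,r}$ are at most $D-2$, so $r_2=1$ is impossible. For $r_2=D-1$ this is the stated condition.
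\end{proof}

\subsection{Correctness}

We identify $\Gamma$ with the integers modulo $2D$, so that $a=0$ and $a'=D$. This numbering is unrelated to that of $Q$.

\begin{lemma}\label{lem:complete}
If $G_0$ has a clique $\{u_1,\dots,u_\kappa\}$, then there is a feasible set.
\end{lemma}
\begin{proof}
We define a standard set. Put $\theta_0=0$ and $\theta_i=3u_i$ for $i\in[\kappa]$. Let $w(x_i)=\theta_i$ and $w(x_i')=\theta_i+D$ on $\Gamma$, and let $w(z)=m_{r^-+1}$. Put $v(t_j)=u_j$, and $v(t)=1$ for the other slots. For each slot $t$, place a probe on each of the three paths of $\Theta$, at $\beta(t,v(t))$ steps from $a$. This places all $6M$ probes. Finally, choose $w(y_\ell')$ and $w(y_\ell'')$ so that the balls of $p_\ell$ cover $\Theta$.

On each path, consecutive probes are at most $1.1L$ apart, and each pole is within distance $0.6L$ of a probe. So the balls of $q^*$ cover $\Theta$.

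Consider an agent $q_{i,r}$. Its first two balls cover $\Gamma$. After shrinking, they miss only the vertices of $\Gamma$ at distance $r$ or $r+1$ from $\theta_i$. A probe on $\Gamma$ is at distance $\beta(t,v(t))\pm\theta_i\in S_i$ from $\theta_i$, so it is not missed. On the long path, the first two shrunk balls contain $m_j$ unless $r-\theta_i\le j\le r+2+\theta_i$. For such $j$,
\[
|j-(r^-+1)|\le r-r^-+1+\theta_i\le r-r^-+\rho-1,
\]
so $m_j$ lies in the third shrunk ball. Thus the balls of $q_{i,r}$ cover $\Theta$, and its shrunk balls contain all probes.

By Lemma~\ref{lem:translate}, the constraints between agents and $Q$ hold, and so do those between $q_{i,r}$ and $p_\ell$. The constraints within $Q$ hold because $\Theta$ has diameter $D$. All constraints that involve a tip follow, because each tip is adjacent to $Q$. Two agents of the form $q_{i,r}$ are within distance $D+2\sigma$ already in $W$, as are $q^*$ and any other agent.

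It remains to consider $p_\ell$ and $p_{\ell'}$. Each is at distance $\sigma+1$ from its probe, so it suffices to show that the probes are within distance $D-2$. This is clear if they lie on the same path. Otherwise let them be $b$ and $b'$ steps from $a$. The residue of $b+b'$ modulo $L$ is in $[6\rho,L/5]$, while that of $D$ is $0$ or $1$. Hence $|b+b'-D|\ge3$, and the distance is at most $\min\{b+b',2D+1-b-b'\}\le D-2$.
\end{proof}

\begin{lemma}\label{lem:sound}
If there is a feasible set, then $G_0$ has a clique of size $\kappa$.
\end{lemma}
\begin{proof}
The set is standard, and by Lemma~\ref{lem:translate} the balls of each agent cover $\Theta$. Apply Lemma~\ref{lem:cover} to $q_{i,r^-}$. It shows that $w(x_i)$ and $w(x_i')$ are antipodal on $\Gamma$, and that $w(x_i)$ is within distance $\rho$ of a pole. Also, $w(z)$ is within distance $\rho$ of the vertex $r^-+1$ steps from that pole on the long path. The two candidates for this vertex are at least $2L>2\rho$ apart. So the pole is the same for all $i$, and we name it $a$. Write $w(x_i)=\theta_i$ with $|\theta_i|\le\rho$.

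The third ball of any agent $q_{i,r}$ has radius at most $\rho+(M-2)L$. Its center is at distance at least $(M-1)L-\rho$ from $\Gamma$. Hence this ball does not meet $\Gamma$.

Fix $j\in[\kappa]$. The balls of $q^*$ cover the vertex $(t_j+\frac12)L$ of $\Gamma$, which is more than $2L$ from both poles. So there is a probe at a position $b$ of $\Gamma$ with $|b-(t_j+\frac12)L|\le2L/3$. Its distance from $\theta_i$ is $b_i:=b-\theta_i$. Since $\rho\le L/30$, we have
\begin{equation}\label{eq:window}
\big|b_i-\big(t_j+\tfrac12\big)L\big|\le0.7L,
\end{equation}
and in particular $r^-<b_i<r^+$.

We claim that $b_i\in S_i$ for $0\le i\le\kappa$. Suppose not. As $S_i$ consists of multiples of $3$, one of $b_i-1$ and $b_i+1$ is also outside $S_i$. Hence $b_i\in\{r,r+1\}$ for some $r\in I_i$. The probe then lies in no shrunk ball of $q_{i,r}$, which contradicts Lemma~\ref{lem:translate}(b).

By \eqref{eq:window}, the element $b_i$ of $S_i$ comes from slot $t_j$. Thus $b_0=\beta(t_j,v_j)$ for some $v_j\in[N]$. For $i\ge1$, we have $b_i=\beta(t_j,v)\pm3u$ for a pair $(u,v)$ allowed for $(i,t_j)$. Now $|b_i-b_0|=|\theta_i-\theta_0|\le2\rho$ and $3u<\rho$. It follows that $3\rho|v-v_j|<3\rho$, so $v=v_j$ and $u=|\theta_i-\theta_0|/3$.

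This value of $u$ does not depend on $j$, and we call it $u_i$. We have shown that $(u_i,v_j)$ is allowed for $(i,t_j)$, for all $i,j\in[\kappa]$. The pairs with $i=j$ give $u_i=v_i$. The pairs with $i\ne j$ then show that $u_1,\dots,u_\kappa$ are pairwise adjacent.
\end{proof}

\begin{theorem}\label{thm:hard}
Deciding whether at most $k$ shortcuts can bring an unweighted $n$-vertex tree to diameter at most $D$ is NP-complete and W[1]-hard with parameter $k$. Under ETH it cannot be done in $f(k)\,n^{o(k)}$ time. All three statements remain true if $D$ is required to be even, or required to be odd.
\end{theorem}
\begin{proof}
Membership in NP is clear. The size of $W$ and all slacks are polynomial in $N$. Lemmas~\ref{lem:complete}, \ref{lem:sound}, and~\ref{lem:slack} therefore give a polynomial time reduction from \textsc{Clique} with $k=20\kappa+77$. The construction allows either parity of $D$, and Lemma~\ref{lem:slack} preserves it.
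\end{proof}

\section{A lower bound from packings}\label{sec:pack}

Let $T$ be a forest, let $R\ge1$ be an integer, and let $F$ be a set of $k$ shortcuts. From now on, $d(\cdot,\cdot)$ and all balls refer to $T$. A \emph{packing} is a set $P$ of vertices at pairwise distance at least $2R-1$. The \emph{cell} of $x\in P$ is $B(x,R-1)$. The cells are pairwise disjoint.

Define a multigraph $H$ on $P\cup\{\infty\}$ with one edge per shortcut. An end of a shortcut is mapped to $x$ if it lies in the cell of $x$, and to $\infty$ if it lies in no cell. A component of $H$ is \emph{free} if it is a tree and does not contain $\infty$. Here loops and parallel edges count as cycles. Let $t$ be the number of free components. For $X\subseteq V(T)$, let $e(X)$ be the number of shortcuts with both ends in $X$.

\begin{lemma}\label{lem:count}
For every $X\subseteq V(T)$ we have $k\ge|P|-t+e(X)-|X|$. In particular, $k\ge|P|-t$.
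\end{lemma}
\begin{proof}
Merge with $\infty$ the at most $|X|$ nodes whose cells meet $X$. Delete the $e(X)$ loops that come from shortcuts within $X$. At least $|P|+1-|X|$ nodes and exactly $k-e(X)$ edges remain. Every component that avoids $\infty$ is a component of $H$, so at most $t+1$ components are trees. Hence $k-e(X)\ge|P|+1-|X|-(t+1)$.
\end{proof}

Let $K$ be a free component. Since $K$ is a tree, it has a unique integer \emph{potential} $\varphi$ with minimum value $0$ such that
\[
\varphi(x)+d(x,u)=\varphi(y)+d(y,v)
\]
for every shortcut $(u,v)$ with $u$ in the cell of $x\in K$ and $v$ in the cell of $y\in K$. We call $x\in K$ \emph{deep} if $\varphi(x)=0$.

\begin{lemma}\label{lem:deep}
Let $x\in K$ and $x'\in K'$ be deep vertices of different free components, and let $\lambda=d_{T+F}(x,x')$. The following hold, possibly after exchanging the two sides.
\begin{enumerate}
\item[(a)] If $\lambda\le2R-1$, then $d(x,x')=2R-1$.
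\item[(b)] If $\lambda\le2R$, then $d(x,x')\le2R$, or $x$ has a deep neighbor $y$ in $H$ with $d(y,x')=2R-1$.
\item[(c)] If $\lambda\le2R+1$, then at least one of the following holds:
\begin{itemize}
\item $d(y,y')=2R-1$ for some $y\in K$ and $y'\in K'$;
\item $d(y,x')\le2R$ for some $y\in K$;
\item $d(x,x')\le2R+1$;
\item some shortcut $(u,v)$ has $d(x,u)=d(x',v)=R$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
Give a vertex $v$ in the cell of $y\in K$ the \emph{height} $\varphi(y)+d(y,v)$. An edge of $T$ within a cell changes the height by $1$. A shortcut that starts in a cell of $K$ ends in a cell of $K$, at the same height.

Follow a shortest path from $x$ to $x'$ until it is first about to leave a cell by an edge of $T$. Let this be the cell of $y\in K$, and let $j$ be the number of shortcuts used so far. The height has risen from $0$ to $\varphi(y)+R-1$, so this part has length at least $R-1+\varphi(y)+j$. If $j=0$ then $y=x$, and if $j=1$ then $y$ is a neighbor of $x$ in $H$. Define $y'$ and $j'$ in the same way, starting from $x'$.

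The two parts are vertex-disjoint. The part between them has some length $\mu\ge1$, and its first and last edges belong to $T$. Thus
\[
\lambda\ge2R-2+\mu+j+j'+\varphi(y)+\varphi(y').
\]
If the middle part has no shortcut, then $2R-1\le d(y,y')\le2R-2+\mu$. This always applies when $\mu\le2$, and (a) and (b) follow. In (c), the case $\mu=1$ gives the first alternative. If $\mu=2$, then one of $j,j'$ is $0$, which gives the second. If $\mu=3$, then $j=j'=0$. We get the third or the fourth alternative, according to whether the middle edge is in $T$ or in $F$.
\end{proof}

Root each tree of $T$ arbitrarily. For a vertex $x$, let $g(x)$ be its ancestor at distance $R$, or the root if there is no such ancestor. Every vertex counts as its own ancestor.

\begin{lemma}\label{lem:near}
Let $y,y'\in P$ satisfy $d(y,y')=2R-1+\delta$ with $\delta\in\{0,1,2\}$. Possibly after exchanging $y$ and $y'$, one of the following holds:
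\begin{itemize}
\item the cell of $y'$ contains the ancestor of $g(y)$ at distance $\delta$ from $g(y)$;
\item $\delta=1$ and $g(y)=g(y')$;
\item $\delta=2$ and $g(y),g(y')$ are adjacent in $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v$ be the lowest common ancestor of $y$ and $y'$, and assume that $d(y',v)\le d(y,v)$. If $d(y',v)\le R-1$, take the vertex $R-1$ steps from $y'$ on the path to $y$. It is the ancestor of $y$ at distance $R+\delta$, which gives the first alternative. Otherwise $d(y',v)=R$ and $d(y,v)=R-1+\delta$ with $\delta\ge1$, which gives one of the other two.
\end{proof}

\section{The linear time algorithm for \adc}\label{sec:linear}

Let $R=\lfloor D/2\rfloor$. If $T$ already has diameter at most $D$, the algorithm returns the empty set. Otherwise it runs the classical bottom-up procedure for covering a forest by balls (see~\cite{KH}). Since we also need the packing that this procedure produces, we recall it.

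The procedure visits children before parents and selects some vertices as \emph{centers}. At a vertex $v$, call a descendant of $v$ (possibly $v$ itself) \emph{uncovered} if it is not within distance $R-1$ of a center already selected in the subtree of $v$. Let $x$ be an uncovered descendant farthest from $v$, if there is one, with ties broken by a fixed order of $V(T)$. If $d(x,v)=R-1$ or $v$ is a root, the procedure adds $x$ to $P$ and selects $v$ as the center of $x$.

\begin{lemma}\label{lem:greedy}
The procedure takes $O(n)$ time, $P$ is a packing, and the balls of radius $R-1$ around the centers cover $T$.
\end{lemma}
\begin{proof}
By induction, all uncovered descendants of $v$ are within distance $R-1$ of $v$ when $v$ is visited. So the subtree of a center is entirely covered, and so is every tree at the end.

Let $x,x'\in P$ be distinct, with centers $v,v'$. If neither center is an ancestor of the other, then $d(x,x')\ge2R$. If $v'$ is a proper descendant of $v$, then $x$ lies outside the subtree of $v'$ and $d(x,v')\ge R$. Hence $d(x,x')\ge2R-1$.

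For the running time, each vertex stores its farthest uncovered descendant and its distance $\alpha$ to the nearest center in its subtree. At $v$, compute $\alpha$ from the children. Let $x$ be the farthest among $v$ and the vertices stored by the children. If $d(x,v)+\alpha\le R-1$, then nothing is uncovered. Otherwise $x$ is the farthest uncovered descendant.
\end{proof}

For a vertex $c$, let $\gamma(c)$ be the number of $x\in P$ with $g(x)=c$. Given a nonempty set $X$ of \emph{hubs}, join the hubs pairwise. Then join one fixed hub to the center of every $x\in P$ with $g(x)\notin X$, omitting loops and existing edges. The center of $x$ is within distance $1$ of $g(x)$, so every vertex ends up within distance $R$ of a hub. The diameter is therefore at most $2R+1$, and at most $2R$ if $|X|=1$. The number of shortcuts is at most
\begin{equation}\label{eq:cost}
|P|-\sum_{c\in X}\gamma(c)+\binom{|X|}{2}.
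\end{equation}
For even $D$, the algorithm uses one hub that maximizes $\gamma$. For odd $D$, it minimizes \eqref{eq:cost} over all nonempty sets $X$. To do so it orders the vertices by decreasing $\gamma$ with counting sort and tries every prefix. The total time is $O(n)$.

In the analysis, $F$ is an optimal solution and $k=\opt\ge1$. Free components refer to $F$ and to the computed packing $P$.

\subsection{Even diameter}

\begin{theorem}\label{thm:even}
For even $D$, a solution of \adc{} on a forest with at most $\opt+5$ shortcuts can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Let $\gamma^*=\max_c\gamma(c)$. By Lemma~\ref{lem:count}, the algorithm uses at most $|P|-\gamma^*\le k+t-\gamma^*$ shortcuts. It suffices to show that $t-\gamma^*\le5$, and we may assume that $t\ge1$.

The deep vertices of a free component $K$ induce a forest in $H$. So we can choose a deep vertex $x_K$ with at most one deep neighbor. Let $y_K$ be this neighbor, or $x_K$ if there is none. Draw an arc from $K$ to another free component $K'$ in each of two situations:
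\begin{enumerate}
\item[(i)] a cell of $K'$ contains $g(x_K)$ or $g(y_K)$;
\item[(ii)] the cell of $x_{K'}$ contains the parent of $g(x_K)$.
\end{enumerate}
Cells are disjoint, so $K$ has at most two outgoing arcs of type (i) and one of type (ii). In case (ii), $g(x_{K'})$ has smaller depth than $g(x_K)$. Hence some component has no outgoing arc of type (ii), and there are fewer than $3t$ arcs in total.

By Lemmas~\ref{lem:deep}(b) and~\ref{lem:near}, any two free components with $g(x_K)\ne g(x_{K'})$ are joined by an arc. Each component belongs to at least $t-\gamma^*$ such pairs. Therefore $t(t-\gamma^*)/2<3t$, that is, $t-\gamma^*<6$.
\end{proof}

\subsection{Odd diameter}

Choose a deep vertex $x_K$ in every free component $K$. Let $n_c$ be the number of free components with $g(x_K)=c$. Then $n_c\le\gamma(c)$ and $\sum_c n_c=t$. We first show that vertices with large $n_c$ nearly form a clique in $F$.

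\begin{lemma}\label{lem:dense}
Let $m\ge1$ be an integer, and let $X$ be a set of $s$ vertices with $n_c\ge m$ for all $c\in X$. Then $e(X)\ge\binom s2-8k/m-5s$.
\end{lemma}
\begin{proof}
For each $c\in X$, select exactly $m$ free components with $g(x_K)=c$. The selected components are $ms$ trees with at most $k$ edges in total, so they have at most $k+ms$ nodes.

Call a pair of distinct vertices of $X$ \emph{missing} if they are not adjacent in $T+F$. A missing pair equals $\{g(x_K),g(x_{K'})\}$ for exactly $m^2$ pairs $\{K,K'\}$ of selected components. By Lemmas~\ref{lem:deep}(c) and~\ref{lem:near}, each such pair of components satisfies one of the following, up to symmetry.
\begin{enumerate}
\item[(i)] For some $y\in K$, a cell of $K'$ contains $g(y)$, its parent, or its grandparent.
\item[(ii)] For some $y\in K$, $g(y)=g(x_{K'})$.
\item[(iii)] Some shortcut $(u,v)$ has $d(x_K,u)=d(x_{K'},v)=R$ and $u\ne g(x_K)$.
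\end{enumerate}
At most $3(k+ms)$ pairs of selected components satisfy (i), and at most $m(k+ms)$ satisfy (ii).

For (iii), suppose that $x\in P$ has $d(x,u)=R$ and $g(x)\ne u$. Then $u$ is not an ancestor of $x$, so the cell of $x$ contains the parent of $u$. For each vertex $u$ there is thus at most one such $x$. Hence each of the $2k$ oriented shortcuts leaves at most one choice for $K$ and at most $m+1$ choices for $K'$.

Altogether there are at most $(m+3)(k+ms)+2k(m+1)\le8mk+4m^2s$ pairs of components. So at most $8k/m+4s$ pairs are missing. The claim follows because $T$ has at most $s$ edges within $X$.
\end{proof}

\begin{theorem}\label{thm:odd}
For odd $D$, a solution of \adc{} on a forest with $\opt+O(\opt^{2/3})$ shortcuts can be computed in $O(n)$ time. The hidden constants do not depend on $D$.
\end{theorem}
\begin{proof}
Let $X=\{c\mid n_c\ge1\}$. Lemma~\ref{lem:dense} with $m=1$ gives $\binom{|X|}2\le9k+5|X|$, so $|X|=O(\sqrt k)$. Let $h$ be the smallest power of two with $h\ge k^{1/3}$. Partition $X$ into $X_h=\{c\mid n_c\ge h\}$ and the sets $X_m=\{c\mid m\le n_c<2m\}$, where $m<h$ ranges over powers of two. Put $s_m=|X_m|$ and $\Delta_m=\sum_{c\in X_m}n_c-e(X_m)$. Lemma~\ref{lem:count} gives
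\begin{equation}\label{eq:lower}
k\ge|P|-|X|-\Delta_h-\sum_{m<h}\Delta_m .
\end{equation}

Fix $m<h$. If $s_m\ge8m+22+6\sqrt{k/m}$, then $s_m^2/4\ge(2m+5.5)s_m$ and $s_m^2/4\ge8k/m$. Lemma~\ref{lem:dense} then gives $e(X_m)\ge2ms_m$, so $\Delta_m\le0$. Otherwise $\Delta_m\le2ms_m=O(m^2+\sqrt{km})$. Summing over powers of two, we get
\[
\sum_{m<h}\Delta_m\le O\big(h^2+\sqrt{kh}\big)=O(k^{2/3}).
\]
For the last class, Lemma~\ref{lem:dense} gives $\Delta_h\le\sum_{c\in X_h}\gamma(c)-\binom{s_h}2+O(k^{2/3})$. Substituting both bounds in \eqref{eq:lower} yields
\[
|P|-\sum_{c\in X_h}\gamma(c)+\binom{|X_h|}2\le k+O(k^{2/3}).
\]
By \eqref{eq:cost}, the left-hand side bounds the number of shortcuts used by the algorithm. This holds also when $X_h$ is empty, since a single hub costs at most $|P|$.
\end{proof}

\section{The $(1+\varepsilon)$-approximation algorithm for \adc}\label{sec:ptas}

The additive errors above matter only when $\opt$ is small, and then exhaustive search is affordable.

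\begin{theorem}\label{thm:ptas}
For every $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximate solution of \adc{} on a forest can be computed in $n^{O(1/\varepsilon)}$ time for even $D$, and in $n^{O(1/\varepsilon^3)}$ time for odd $D$. For either parity, even on trees, no approximation scheme runs in $f(\varepsilon)\,n^{O(1)}$ time unless FPT${}={}$W[1], or in $f(\varepsilon)\,n^{o(1/\varepsilon)}$ time unless ETH fails.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:even} and~\ref{thm:odd}, the linear time algorithm has ratio at most $1+\varepsilon$ whenever $\opt>k_0$. Here $k_0=\lceil5/\varepsilon\rceil$ for even $D$, and $k_0=O(1/\varepsilon^3)$ for odd $D$. We also try all sets of at most $k_0$ shortcuts, in $n^{O(k_0)}$ time, and return the best solution found. For the lower bounds, a scheme run with $\varepsilon=1/(k+1)$ decides whether $\opt\le k$, so Theorem~\ref{thm:hard} applies.
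\end{proof}

\section{The additive approximation algorithm for \kdoap}\label{sec:kdoap}

Finally, we keep the budget $k$ and allow an error in the diameter. Let $T$ be a tree and fix $R\ge1$. For a vertex $c$, root $T$ at $c$ and run the procedure of Lemma~\ref{lem:greedy}. Let $P_c$ consist of the packing vertices whose centers are at distance at least $2$ from $c$. The balls around the other centers are contained in $B(c,R)$. So joining $c$ to the centers of $P_c$ gives diameter at most $2R$ with $|P_c|$ shortcuts.

\begin{lemma}\label{lem:orient}
If $D^*\le2R-1$, then $|P_c|\le k$ for some vertex $c$.
\end{lemma}
\begin{proof}
Let $F$ be an optimal solution, and suppose that $|P_c|>k$ for all $c$. By Lemma~\ref{lem:count}, each $P_c$ has a free component. Among all deep vertices of its free components, let $x_c$ be the first in the fixed order. Every vertex of $P_c$ is at distance at least $R+1$ from $c$. Let $c$ point to its neighbor in the direction of $x_c$. There are $n$ pointers and $n-1$ edges, so two adjacent vertices $c$ and $c'$ point to each other. Deleting $(c,c')$ splits $T$ into a side $U$ containing $c$ and a side $U'$ containing $c'$. We have $x_c\in U'$ and $x_{c'}\in U$.

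The decisions of the procedure in a proper subtree depend only on that subtree. Hence $P_{c'}\cap U'\subseteq P_c$ and $P_c\cap U\subseteq P_{c'}$. Every vertex of $P_c\cap U'$ is at distance at least $2R+1$ from every vertex of $P_{c'}\cap U$. It follows that $P=P_c\cup P_{c'}$ is a packing and that $d(x_c,x_{c'})\ge2R+1$.

No shortcut leaves the union of the cells of a free component. So every free component of $P_c$ or $P_{c'}$ is also a free component of $P$, with the same potential. By Lemma~\ref{lem:deep}(a), $x_c$ and $x_{c'}$ lie in the same free component of $P$. Each of them is then the first deep vertex of this component, so $x_c=x_{c'}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:diam}
Given a tree and an integer $k$, we can find in $O(n^2\log n)$ time at most $k$ shortcuts that give diameter at most $2\lfloor D^*/2\rfloor+2$.
\end{theorem}
\begin{proof}
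Call $R$ \emph{successful} if $|P_c|\le k$ for some $c$. This can be tested in $O(n^2)$ time. By Lemma~\ref{lem:orient}, every $R\ge\lfloor D^*/2\rfloor+1$ is successful. Binary search in $[n]$ finds a successful $R$ such that $R=1$ or $R-1$ is not successful. This $R$ is at most $\lfloor D^*/2\rfloor+1$, and it gives diameter at most $2R$.
\end{proof}

\end{document}
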